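\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{The Cost of the Optimal Ratio in\\ Dynamic Unconstrained Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The optimal ratio for unconstrained maximization of a nonnegative submodular function is $1/2$. We determine, up to logarithmic factors, how many value queries are needed to keep this ratio while the ground set changes. Let $N$ bound the number of active elements, and suppose the $T$ updates split into $\tau$ phases, in none of which an element is inserted and later deleted. We maintain a $(1/2-\eps)$-approximate set with $O_\eps((T+\tau N)\log N)$ expected queries. This is $O_\eps(\log N)$ amortized queries for insertions only, for deletions only, and for sliding windows.

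Conversely, $\Omega(\tau N/\log N)$ queries are needed even to estimate the optimum value within $0.491$, and even if all updates are known in advance. Under arbitrary updates the optimal ratio therefore costs $\Omega(N/\log^2N)$ queries per update, nearly as much as recomputation. We also show that every ratio above $4/9$ costs $N^{\Omega(1)}$ queries per update, again for the value alone.

Finally, the best known ratio for fully dynamic value estimation, $\sqrt2-1$, needs no data structure. A static algorithm attains $\sqrt2-1-\eps$ with $O_\eps(\log N)$ nonadaptive queries in total, and every static algorithm attaining $\sqrt2-1+\eps$ needs $\Omega_\eps(N/\log N)$ queries.
\end{abstract}

\section{Introduction}

The static problem of maximizing a nonnegative submodular function without constraints is well understood. Feige, Mirrokni, and Vondr\'ak~\cite{FMV11} showed that a uniformly random subset has expected value at least a quarter of the optimum, and that exceeding $1/2$ by a constant takes exponentially many value queries. The double-greedy algorithm of Buchbinder, Feldman, Naor, and Schwartz~\cite{BFNS15} attains $1/2$ with linearly many queries.

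In the dynamic problem the function $f$ stays fixed while elements enter and leave an active set $U_t$ of size at most $N$. After every update we wish to approximate
\[
 \OPT_t=\max_{S\subseteq U_t}f(S).
\]
A random subset gives $1/4$ almost for free. Running double greedy after every update gives $1/2$ for $O(N)$ queries.

Two recent papers found algorithms between these extremes. Banihashem et al.~\cite{BBG+26} obtain $0.30$ under insertions, with a number of queries per update proportional to the square root of the size of the ground set. They also treat deletions that are announced in advance. Hajiaghayi~\cite{Haj26} handles arbitrary oblivious updates. He maintains a set of ratio $0.3177$ with $\widetilde O(\sqrt N)$ amortized queries, and one of ratio $1/4+\Omega(K^{-2})$ with $\widetilde O_K(N^{1/K})$. With polylogarithmically many queries he reaches $\sqrt2-1-\eps$ in two settings: for a set under deletions only, and for the optimum value under arbitrary updates. He shows that his certificate cannot exceed $\sqrt2-1$, and notes that this does not limit other estimators.

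These results leave the basic question unanswered: can the optimal ratio $1/2$ be kept at a cost well below recomputation? To our knowledge, no algorithm achieved this even under insertions alone, and no lower bound excluded it for the value even under arbitrary updates. We answer the question in both directions.

\subsection{Our results}

Call a block of consecutive updates a \emph{phase} if no element is inserted and later deleted within the block. All bounds count oracle queries, not running time.

\begin{theorem}[Maintaining the optimal ratio]\label{thm:upper}
For every $0<\eps<1/2$ there is a fully dynamic algorithm that maintains $S_t\subseteq U_t$ with
\[
 \E f(S_t)\ge(1/2-\eps)\OPT_t
\]
at every time of an oblivious update sequence. If the sequence has $T$ updates, splits into $\tau\ge1$ phases, and never has more than $n\le N$ active elements, then the expected total number of queries is
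\[
 O\bigl((1+T+\tau n)\,\eps^{-3}\log(1/\eps)\log(N/\eps)\bigr).
\]
The algorithm knows neither the phases nor future updates, and it queries only sets of active elements.
\end{theorem}

A sequence of insertions, or of deletions, is a single phase. The cost is then $O_\eps(\log N)$ per update and per initial element. The \emph{lifetime} of an inserted element is the number of updates from its insertion to its next deletion. If all lifetimes are at least $L$, then $\tau\le\lceil T/L\rceil$, so the amortized cost is $O_\eps((1+n/L)\log N)$. For sliding windows this is again $O_\eps(\log N)$.

The dependence on $\tau$ and $L$ is necessary, even when only a number is requested. A \emph{$\rho$-estimator} reports a number that lies in $[\rho\OPT_t,\OPT_t]$ with probability at least $2/3$ at each fixed time $t$. An algorithm that maintains a set of expected ratio greater than $\rho$ yields a $\rho$-estimator: run constantly many independent copies and report the largest value. So the next two theorems also apply to sets, up to $O(1)$ queries per update.

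\begin{theorem}[Lower bound at the optimal ratio]\label{thm:lower}
Fix $a\ge1$. There is a constant $C$ such that the following hold for every $0.491$-estimator and all large $N$.
\begin{enumerate}[label=(\roman*)]
\item For every integer $2\le\tau\le N^a$, some sequence of $O(N+\tau\log N)$ updates with $\tau$ phases forces $\Omega(\tau N/\log N)$ expected queries.
\item For every $C\log N\le L\le N/4$, some sequence with all lifetimes at least $L$ forces $\Omega(N/(L\log N))$ expected amortized queries per update.
\end{enumerate}
In particular, arbitrary updates require $\Omega(N/\log^2N)$ amortized queries.
\end{theorem}

For every fixed ratio in $(0.491,1/2)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} match up to a factor $O(\log^2N)$. For algorithms with subpolynomial update cost, the attainable ratio is smaller still.

\begin{theorem}[A barrier at $4/9$]\label{thm:four}
For every $\eps>0$ there is $\gamma>0$ such that every $(4/9+\eps)$-estimator needs $\Omega(N^\gamma)$ expected amortized queries per update.
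\end{theorem}

The sequences in Theorems~\ref{thm:lower} and~\ref{thm:four} start from the empty set. The bounds hold even if the algorithm is given the entire sequence beforehand and may query past and future elements.

Our last result identifies $\sqrt2-1$ as the exact threshold for estimating the maximum with sublinearly many queries.

\begin{theorem}[Static value estimation]\label{thm:static}
Let $M$ be the maximum of a nonnegative submodular function on $N$ elements, and let $0<\eps,\beta<1/2$.
\begin{enumerate}[label=(\roman*)]
\item With $\eps^{-O(1)}\log(1/\beta)\log N$ nonadaptive queries, one can compute a number that lies in $[(\sqrt2-1-\eps)M,M]$ with probability at least $1-\beta$.
\item Computing a number that lies in $[(\sqrt2-1+\eps)M,M]$ with probability at least $2/3$ requires $\Omega_\eps(N/\log N)$ queries, even adaptive ones.
\end{enumerate}
\end{theorem}

Running the algorithm of part (i) after every update improves the value estimator of~\cite{Haj26}. For fixed accuracy and confidence, the cost drops from $O(\log^2N)$ expected amortized queries to $O(\log N)$ in the worst case. Inactive elements are never queried, and the updates may depend on earlier answers.

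We do not determine the best ratio for fully dynamic value estimation with polylogarithmically many queries. Our results place it between $\sqrt2-1\approx0.414$ and $4/9\approx0.444$.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Updates & Output & Previous~\cite{Haj26} & This paper\\
\midrule
Insertions only & set & $0.3177$, $\widetilde O(\sqrt N)$ & $1/2-\eps$, $O(\log N)$\\
Deletions only & set & $\sqrt2-1-\eps$, $O(\log^4N)$ & $1/2-\eps$, $O(\log N)$\\
Sliding window & set & $0.3177$, $\widetilde O(\sqrt N)$ & $1/2-\eps$, $O(\log N)$\\
Lifetimes at least $L\le N$ & set & $0.3177$, $\widetilde O(\sqrt N)$ & $1/2-\eps$, $\widetilde\Theta(N/L)$\\
Arbitrary & value & $\sqrt2-1-\eps$, $O(\log^2N)$ & $\sqrt2-1-\eps$, $O(\log N)$\\
Arbitrary & value & & $4/9+\eps$ needs $N^{\Omega(1)}$\\
Arbitrary & value & & $0.491$ needs $\Omega(N/\log^2N)$\\
\bottomrule
\end{tabular}
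\caption{Ratios and amortized queries per update, for fixed small $\eps$.}
\end{table}

\subsection{Our approach and techniques}

\paragraph{Rebuilding at the rate of influence.}
One insertion can change every decision of double greedy, so we do not try to repair its execution. We keep its last output and perturb it: each element is forced in with probability $\delta$ and forced out with probability $\delta$. This loses only a $2\delta$ fraction of the value. In return, the marginal of any element is trapped between its marginals on a sparse sample and on a dense sample. These give each update an \emph{influence}, which bounds its effect on all perturbed sets at once. We show that the total influence of a phase is $O(1/\delta)$ times the optimum at its two ends, however long the phase is. Rebuilding with probability proportional to relative influence then causes only constantly many rebuilds per phase and value scale.

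\paragraph{Many short-lived blocks, each with its own secret.}
In the lower bounds, a large block stays active while many small blocks come and go. Each small block interacts with the large one through its own random partition of the large block. The partition is not hidden: two queries reveal the side of any given element. But the optimum is revealed only by a query that is globally biased toward one side. The answers carry too few bits to produce such queries for more than a few of the partitions. Two levels of blocks give $0.491$. Many levels, weighted across all scales, give $4/9$.

\paragraph{Reading a chain through short windows.}
Hajiaghayi~\cite{Haj26} proved that the positive marginals along a random order have expected sum at least $\sqrt2-1$ times the optimum, once $f(\varnothing)$ is added. The sum of the marginals in a window of the order costs two queries, but positive and negative terms may cancel. To count marginals of size about $\lambda$, we use a window whose length is a small multiple of $\lambda/\OPT$. Its sum has size about $\lambda$ essentially only when it contains one such marginal. There are logarithmically many relevant sizes, and constantly many windows per size suffice.

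\subsection{Related work}

Dynamic submodular maximization began with monotone functions under a cardinality constraint~\cite{Mon20,LMNTZ20}. See~\cite{BGH+26} for recent progress on matroids and~\cite{ELVZ17} for sliding windows. Chen and Peng~\cite{CP22} proved polynomial lower bounds for monotone functions under a cardinality constraint; our traversal of a tree of blocks follows the same general plan as their construction. Peng and Rubinstein~\cite{PR23} turn incremental algorithms into algorithms for a known deletion order. Their reduction needs worst-case bounds, so it does not apply to Theorem~\ref{thm:upper}.

Rebuilding lazily when the optimum is stable is a standard device in dynamic matching~\cite{GP13}. Chen, Feldman, and Karbasi~\cite{CFK19} move away from the boundary of the cube to bound total marginals in their parallel algorithm, and our perturbation uses that idea.

Li, Feldman, Kazemi, and Karbasi~\cite{LFKK22} showed that \emph{finding} a $(1/4+\eps)$-approximate set takes $\Omega(N/\log N)$ queries. Our counting arguments are in the same spirit. The smoothing step is a form of the symmetry-gap technique~\cite{FMV11,Von13}. Multiscale acyclic digraphs with small directed cuts appear in~\cite{ABGLS07,GMR08}. The ratio $4/9$ is also the threshold for maximum directed cut in small-space streaming~\cite{CGV20}, although we use no reduction from that problem. Our static estimator combines the chain inequality of~\cite{Haj26} with the level-set sampling idea of Indyk and Woodruff~\cite{IW05}. Its lower bound starts from the tight example of~\cite{Haj26}.

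\paragraph{Organization.}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:four}. Section~\ref{sec:static} proves Theorem~\ref{thm:static}.

\section{Maintaining solutions at the optimal ratio}\label{sec:upper}

After fixing notation, we define the influence of an update and bound its total over a phase. We then give the algorithm and its analysis.

\subsection{Model and preliminaries}

The function $f:2^V\to\mathbb R_{\ge0}$ is submodular on the whole ground set $V$, and $f(\varnothing)$ may be positive. Each update inserts or deletes one element, and reinsertions are allowed. The bound $N\ge2$ is known. An oblivious sequence is one fixed independently of the algorithm's coins.

Write $f(i\mid A)=f(A\cup\{i\})-f(A)$, $v_i=f(i\mid\varnothing)$, and $\OPT(C)=\max_{S\subseteq C}f(S)$. Let $x_\pm=\max\{\pm x,0\}$. The \emph{$p$-sample} $C(p)$ contains each element of $C$ independently with probability $p$. We use four standard facts.

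\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sample} For disjoint $A,B$ sampled independently, $\E f(A(p)\cup B(q))\ge p(1-q)f(A)$~\cite{FMV11}. In particular $\E f(C(1/2))\ge\OPT(C)/4$. Since $f(C(1/2))\le\OPT(C)$, a half-sample has value at least $\OPT(C)/8$ with probability at least $1/7$.
\item\label{F:chain} Order $C$ arbitrarily, and let $w_i$ be the marginal of $i$ with respect to all its predecessors. Then
\[
 Q:=f(\varnothing)+\sum_i(w_i)_+\le f(\{i:w_i>0\})\le\OPT(C)
\]
by diminishing returns~\cite{Edm70}. Also $\sum_i(w_i)_-=Q-f(C)\le\OPT(C)$.
\item\label{F:trunc} We have $\OPT(C\cup D)\le\OPT(C)+\OPT(D)$. For $\theta\ge0$, discarding the elements with $v_i\le\theta$ lowers $\OPT(C)$ by at most $\theta|C|$.
\item\label{F:dg} Randomized double greedy uses $O(|C|+1)$ queries inside $C$ and returns a subset of expected value at least $\OPT(C)/2$~\cite{BFNS15}.
\end{enumerate}

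\subsection{The influence of an update}

Fix $0<\delta<1/10$. Let $e_r$ be the element changed by update $r$, and put
\[
 C_r=U_{r-1}\cap U_r,\qquad M_r=\OPT(U_r),\qquad M_r^*=\max\{M_{r-1},M_r\}.
\]
The \emph{influence} of update $r$ is
\[
 \omega_r=\E f(e_r\mid C_r(\delta))_++\E f(e_r\mid C_r(1-\delta))_-.
\]
This number depends only on $f$ and the update sequence. If $M_r^*=0$ then $\omega_r=0$, and we read $0/0$ as $0$.

Give each element an independent uniform label $\pi_i\in[0,1)$ whenever it becomes active. For any $S\subseteq V$, define its perturbation at time $t$ and the corresponding expected value by
\[
 S^{(t)}=\{i\in U_t:\pi_i<\delta\}\cup\{i\in S\cap U_t:\pi_i<1-\delta\},
 \qquad \Phi_t(S)=\E f(S^{(t)}).
\]

\begin{lemma}[Stability]\label{lem:stable}
For every fixed $S\subseteq V$,
\[
 \Phi_t(S)\le M_t,\qquad |\Phi_r(S)-\Phi_{r-1}(S)|\le\omega_r.
\]
If $S\subseteq U_t$, then also $\Phi_t(S)\ge(1-2\delta)f(S)$.
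\end{lemma}
\begin{proof}
The first bound holds because $S^{(t)}\subseteq U_t$. The last follows from~\ref{F:sample} with $A=S$, $B=U_t\setminus S$, $p=1-\delta$ and $q=\delta$.

The sets $S^{(r-1)}$ and $S^{(r)}$ have the same intersection $A$ with $C_r$, and they can differ only in $e_r$. The set $A$ contains $A_0=\{i\in C_r:\pi_i<\delta\}$ and lies in $A_1=\{i\in C_r:\pi_i<1-\delta\}$. Submodularity gives
\[
 |f(e_r\mid A)|\le f(e_r\mid A_0)_++f(e_r\mid A_1)_-.
\]
The right side has expectation $\omega_r$.
\end{proof}

\begin{lemma}[Total influence of a phase]\label{lem:total}
If updates $s+1,\dots,t$ form a phase, then
\[
 \sum_{r=s+1}^t\omega_r\le\frac3\delta\,(M_s+M_t).
\]
\end{lemma}
\begin{proof}
We first bound the positive terms. Let $a_1,\dots,a_m$ be the inserted elements in order of arrival. They are distinct and stay active until time $t$. Hence $C_r\supseteq\{a_1,\dots,a_{j-1}\}$ when $e_r=a_j$ is inserted. Let $R$ be a $\delta$-sample of $\{a_1,\dots,a_m\}$, and put $R_{<j}=R\cap\{a_1,\dots,a_{j-1}\}$. By submodularity, the positive terms of the insertions sum to at most
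\[
 \sum_j\E f(a_j\mid R_{<j})_+
 =\frac1\delta\,\E\sum_{j:\,a_j\in R}f(a_j\mid R_{<j})_+
 \le\frac{M_t}\delta .
\]
The equality holds because the event $a_j\in R$ is independent of $R_{<j}$, and the inequality is~\ref{F:chain} applied to $R$. Every deleted element has been active since time $s$. The same argument with time reversed bounds the positive terms of the deletions by $M_s/\delta$.

For the negative terms, put $W=U_s\cup U_t$. This set contains $U_r$ for all $s\le r\le t$. Let $R'=W(1-\delta)$. Adding to $R'$ all elements of $W$ with negative marginal leaves a nonnegative value, so
\[
 \sum_{e\in W\setminus R'}f(e\mid R')_-\le f(R')\le M_s+M_t .
\]
Each $e\in W$ lies outside $R'$ with probability $\delta$, independently of $R'\setminus\{e\}$. Therefore
\[
 \sum_{e\in W}\E f(e\mid R'\setminus\{e\})_-\le\frac{M_s+M_t}\delta .
\]
By submodularity, the negative term of $\omega_r$ is at most the summand for $e=e_r$. Each element is updated at most twice in a phase. Adding the three bounds proves the lemma.
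\end{proof}

\subsection{Fully dynamic implementation}

The algorithm has an integer parameter $k$. It queries $v_i$ when $i$ becomes active. It stores a set $S$, and its output at time $t$ is $S_t=S^{(t)}$. At update $r$ it does the following with fresh randomness.

\begin{enumerate}
\item \emph{Scale.} Let $m_r$ be the largest value among $\lceil7\ln N\rceil$ half-samples of $U_r$.
\item \emph{Probes.} Repeat $k$ times. Draw a $\delta$-sample $R$ and a $(1-\delta)$-sample $R'$ of $C_r\cup\{e_r\}$, and compute
\[
 X=\bigl(f(R)-f(R\setminus\{e_r\})\bigr)_++\bigl(f(R')-f(R'\setminus\{e_r\})\bigr)_-.
\]
If $X>0$, the probe \emph{fires} with probability $\min\{1,X/\max\{m_{r-1},m_r\}\}$, read as $1$ when the denominator is zero.
\item \emph{Rebuild.} If some probe fires, replace $S$ by the output of double greedy on
\[
 W_r=\{i\in U_r:v_i>\delta m_r/N\}.
\]
\end{enumerate}
At time $0$ the algorithm computes $m_0$ and rebuilds. None of these steps uses the labels $\pi_i$.

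The sets $R$ and $R\setminus\{e_r\}$ are, in some order, $R\cap U_{r-1}$ and $R\cap U_r$. The first of these is a $\delta$-sample of $U_{r-1}$, so it can be drawn and queried before the update arrives. The same applies to $R'$. Thus all queries involve only active elements.

From~\ref{F:sample} and the definition of $\omega_r$,
\begin{equation}\label{eq:probe}
 m_r\le M_r,\qquad \Pr\{m_r<M_r/8\}\le1/N,\qquad
 \delta\omega_r\le\E X\le\omega_r,\qquad X\le2M_r^*.
\end{equation}

\subsection{Accuracy}

\begin{lemma}\label{lem:accuracy}
If $k\ge2\delta^{-2}\ln(1/\delta)$, then $\E f(S_t)\ge(1/2-5\delta)M_t$ for every $t$.
\end{lemma}
\begin{proof}
Let $s_0\in\{0,\dots,t\}$ be the least index with $\sum_{r=s_0+1}^t\omega_r/M_r^*\le\delta$. We claim that a rebuild occurs at some time in $[s_0,t]$ with probability at least $1-\delta$. This is clear if $s_0=0$. Otherwise $\sum_{r=s_0}^t\omega_r/M_r^*>\delta$. Conditional on all the scales $m_r$, the probes are independent. By~\eqref{eq:probe}, each probe at time $r$ fires with probability at least $\E X/(2M_r^*)\ge\delta\omega_r/(2M_r^*)$. So no probe fires in $[s_0,t]$ with probability at most $e^{-k\delta^2/2}\le\delta$.

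Put $\bar M=\max_{s_0\le r\le t}M_r$. Then $\sum_{r=s_0+1}^t\omega_r\le\delta\bar M$. By Lemma~\ref{lem:stable}, for each fixed set, the values of $\Phi$ at any two times in $[s_0,t]$ differ by at most $\delta\bar M$. Apply this to an optimal set at a time when $\bar M$ is attained. We get
\[
 M_s\ge(1-3\delta)\bar M\qquad(s_0\le s\le t).
\]

Now condition on all scales and probes, and suppose the last rebuild occurred at time $s\in[s_0,t]$. The coins of double greedy and the labels remain independent and unconditioned. By~\ref{F:trunc} and~\ref{F:dg}, the stored set satisfies $\E f(S)\ge(1-\delta)M_s/2$. Hence
\[
 \E f(S_t)=\E\Phi_t(S)\ge\E\Phi_s(S)-\delta\bar M
 \ge\Bigl(\tfrac12(1-2\delta)(1-\delta)(1-3\delta)-\delta\Bigr)\bar M
 \ge(\tfrac12-4\delta)M_t.
\]
In the remaining case $f(S_t)\ge0$. Multiplying by $1-\delta$ completes the proof.
\end{proof}

\subsection{Query complexity and choice of parameters}

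\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\delta=\eps/5$ and $k=\lceil2\delta^{-2}\ln(1/\delta)\rceil$. Lemma~\ref{lem:accuracy} gives the approximation.

Initialization, singletons, scales, and probes cost $O(n+(T+1)(k+\log N))$ queries. This also pays for the additive $O(1)$ of each rebuild, so it remains to bound the expected sum of $|W_r|$ over rebuilds.

Call time $r$ \emph{good} if $m_{r-1}\ge M_{r-1}/8$ and $m_r\ge M_r/8$. A time fails to be good with probability at most $2/N$, so such times contribute $O(T)$ in expectation. If $M_r=0$, then $W_r$ is empty.

Fix a phase, consisting of updates $s+1,\dots,t$. For an integer $j$, let $I_j$ be the set of times $r$ in the phase with $2^j\le M_r<2^{j+1}$. By~\eqref{eq:probe}, the probability that $r\in I_j$ is good and has a rebuild is at most $8k\omega_r/2^j$. The updates after the first time in $I_j$, up to and including the last time in $I_j$, themselves form a phase. By Lemma~\ref{lem:total}, their total influence is at most $12\cdot2^j/\delta$. So the expected number of good rebuilds in $I_j$ is at most $1+96k/\delta$.

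At each of them, $W_r$ contains only elements of $U_s\cup U_t$ with
\[
 \frac{\delta2^j}{8N}<v_i<2^{j+1}.
\]
There are at most $2n$ elements in $U_s\cup U_t$, and each meets this condition for $O(\log(N/\delta))$ values of $j$. The phase therefore costs $O(nk\delta^{-1}\log(N/\delta))$ queries in expectation. Summing over the $\tau$ phases proves the theorem.
\end{proof}

The proof uses double greedy only through~\ref{F:dg}. Any static algorithm with linear query complexity and expected ratio $\rho$ on the restrictions of $f$ gives the dynamic ratio $\rho-O(\eps)$ in the same way.

\section{Lower bounds for fully dynamic value estimation}\label{sec:lower}

We describe hard instances by polynomials in a constant number of variables. One proposition turns any such description into a query lower bound. We then apply it twice.

\subsection{Templates and smoothing}

Call a continuously differentiable function $P$ on $[0,1]^m$ \emph{admissible} if $P\ge0$ and $\nabla P(a)\ge\nabla P(a')$ whenever $a\le a'$. For smooth $P$, the second condition says that all second partial derivatives, pure and mixed, are nonpositive. If $P$ is admissible and $A_1,\dots,A_m$ are disjoint nonempty sets, then
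\[
 S\mapsto P\bigl(|S\cap A_1|/|A_1|,\dots,|S\cap A_m|/|A_m|\bigr)
\]
is nonnegative and submodular.

Fix an integer $K\ge2$ and a rational $\alpha\in(0,1)$. For $1\le j\le K$, introduce variables $u_j=(x_j,y_j)\in[0,1]^2$, and put
\[
 z_j=\alpha x_j+(1-\alpha)y_j,\qquad d_j=x_j-y_j.
\]
A \emph{template} consists of polynomials $P_1,\dots,P_K,E^+,E^-$ with rational coefficients and the following properties, where $P=\sum_jP_j$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:causal} Each $P_j$ is an admissible function of $(u_1,\dots,u_{j-1},z_j)$ that vanishes when $z_j=0$.
\item Both $E^+$ and $E^-$ vanish, together with their gradients, when $d=0$.
\item Both $P+E^+$ and $P+E^-$ are admissible.
\end{enumerate}
The \emph{gap} of the template is the maximum of $P+E^-$, divided by the value of $P+E^+$ at the point where every $u_j=(1,0)$. The latter value is assumed positive.

The next lemma makes the two alternatives agree exactly near $d=0$.

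\begin{lemma}[Smoothing]\label{lem:smooth}
For every template and every $\xi>0$, there are $\delta>0$, rational polynomials $\hat P_j$ satisfying~\ref{T:causal}, and smooth functions $\hat E^\pm$ with the following properties. Let $\hat P=\sum_j\hat P_j$. Each function $\hat P+\hat E^\pm$ is admissible and differs from $P+E^\pm$ by at most $\xi$. Moreover, $\hat E^\pm=0$ whenever $\max_j|d_j|\le\delta$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For a small rational $\sigma>0$, put
\[
 \zeta=\chi\bigl(\sigma\ln(\|d\|_2^2/\sigma)\bigr),\qquad \hat E^\pm=\zeta E^\pm,
\]
with $\zeta=0$ at $d=0$. Then $\zeta=0$ for $\|d\|_2^2\le\sigma e^{-1/\sigma}$, which determines $\delta$. Also $\zeta=1$ for $\|d\|_2^2\ge\sigma$.

The implied constants below do not depend on $\sigma$. The first derivatives of $\zeta$ are $O(\sigma/\|d\|_2)$, and its second derivatives are $O(\sigma/\|d\|_2^2)$. By (T2), $E^\pm=O(\|d\|_2^2)$ and $\nabla E^\pm=O(\|d\|_2)$. The product rule gives, entrywise,
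\[
 \nabla^2(P+\hat E^\pm)=(1-\zeta)\nabla^2P+\zeta\nabla^2(P+E^\pm)+O(\sigma).
\]
So every second derivative of $P+\hat E^\pm$ is at most $O(\sigma)$. This function is nonnegative, because it equals $(1-\zeta)P+\zeta(P+E^\pm)$. It is also within $O(\sigma)$ of $P+E^\pm$.

Set
\[
 \hat P_j=P_j+A\sigma z_j\sum_{i\le j}(1-z_i)
\]
for a large integer constant $A$. This preserves~\ref{T:causal}. The added terms are nonnegative and of size $O(A\sigma)$. Together they lower every second derivative by at least $A\sigma\min\{\alpha,1-\alpha\}^2$. Choose $A$ to absorb the $O(\sigma)$ error, and then choose $\sigma$ small.
\end{proof}

\subsection{A tree of blocks}

Let $\Delta\ge1$, and let $n_1\ge\dots\ge n_K$ be positive multiples of the denominator of $\alpha$. Take a rooted tree with levels $1,\dots,K$ in which every internal node has $\Delta$ children. Each node at level $j$ owns a separate \emph{block} of $n_j$ elements. The ground set has size
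\[
 \nu=\sum_{j=1}^K\Delta^{j-1}n_j.
\]

The \emph{tree sequence} is a depth-first traversal. On entering a node it inserts that node's block. On leaving the node it deletes the block, in the order of insertion. The sequence has $2\nu$ updates. For each leaf $\ell$ there is a time $t_\ell$ at which the active blocks are exactly those on the path from the root to $\ell$.

\begin{proposition}\label{prop:tree}
Fix a template and a number $\rho$ greater than its gap. There are constants $c,C>0$ with the following property. If $n_K\ge C\ln\nu$, then every $\rho$-estimator makes at least
\[
 \frac c{\ln\nu}\min_{1\le j<K}\Delta^jn_j
\]
expected queries on the tree sequence, for some nonnegative submodular function. This holds even if the estimator knows the sequence and may query any subset of the ground set.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:smooth} with $\xi$ so small that the smoothed functions still have gap less than $\rho$.

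\paragraph{The functions.}
A \emph{split} of a block at level $j$ is a partition $(X,Y)$ of it with $|X|=\alpha n_j$. Draw independent uniform splits as follows. The block of an internal node gets one split for each child of that node. The block of a leaf gets one split. Thus level $j<K$ has $\Delta^j$ splits.

A leaf $\ell$ selects one split at each level. At a level $j<K$, it selects the split of its ancestor's block that belongs to the next node on the path. At level $K$, it selects its own split. For a set $S$, let $u^\ell(S)\in[0,1]^{2K}$ list the fractions
\[
 x_j=|S\cap X|/|X|,\qquad y_j=|S\cap Y|/|Y|
\]
for these $K$ splits. Then $z_j$ is the fraction of the level-$j$ block contained in $S$, whatever the split.

Let $v$ be a node at level $j$. By~\ref{T:causal}, the function $g_v(S)=\hat P_j(u^\ell(S))$ is the same for all leaves $\ell$ below or equal to $v$. It is nonnegative and submodular, and it vanishes when $S$ misses the block of $v$. Define
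\[
 f^0=\sum_vg_v,\qquad f^{\ell,\pm}(S)=f^0(S)+\hat E^\pm(u^\ell(S)).
\]
The function $f^{\ell,\pm}$ is the sum of $(\hat P+\hat E^\pm)(u^\ell(\cdot))$ and the terms $g_v$ off the path to $\ell$. So all these functions are nonnegative and submodular on the whole ground set. At time $t_\ell$, the terms off the path vanish on active sets. The optima at that time therefore satisfy
\begin{equation}\label{eq:separated}
 \OPT_{t_\ell}(f^{\ell,-})<\rho\,\OPT_{t_\ell}(f^{\ell,+}).
\end{equation}

\paragraph{Few splits are exposed.}
Put $\kappa=1/(20K)$ and
\[
 q=\Bigl\lfloor\frac{c_0}{\ln\nu}\min_{j<K}\Delta^jn_j\Bigr\rfloor,
\]
where $c_0$ is a small constant. We choose $C$ large after choosing $c_0$, so that $1\le q\le\nu^2$. Fix the estimator's coins. Run it on $f^0$, and stop it if it attempts more than $q$ queries. Call a split $(X,Y)$ \emph{exposed} if some queried set $S$ satisfies
\[
 \left|\frac{|S\cap X|}{|X|}-\frac{|S\cap Y|}{|Y|}\right|>\delta.
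\]

First consider a fixed list of at most $q$ sets. By Hoeffding's inequality for sampling without replacement~\cite{Hoe63}, it exposes a given split at level $j$ with probability at most
\[
 2qe^{-2c_1n_j}\le e^{-c_1n_j},\qquad c_1=\delta^2\alpha^2(1-\alpha)^2.
\]
These events are independent for distinct splits. For $j<K$, the list therefore exposes more than $\kappa\Delta^j$ splits at level $j$ with probability at most $2^{\Delta^j}e^{-\kappa c_1\Delta^jn_j}$.

The values of $f^0$ are rationals of size $O(\nu)$ with a common denominator $\nu^{O(1)}$. They lie in a set of at most $\nu^{C_1}$ numbers that does not depend on the splits, where $C_1$ is a constant. Since the coins are fixed, the answers determine the queries. Hence the actual list of queries belongs to a fixed family of at most $\nu^{C_1q}$ lists. By a union bound, the run exposes more than $\kappa\Delta^j$ splits at level $j<K$ with probability at most
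\[
 \nu^{C_1q}\,2^{\Delta^j}e^{-\kappa c_1\Delta^jn_j}
 \le e^{-\kappa c_1\Delta^jn_j/2}\le\kappa.
\]
Here we took $c_0\le\kappa c_1/(4C_1)$ and $C$ large. The function $f^0$ does not depend on the splits at level $K$. So each of those is exposed with probability at most $e^{-c_1n_K}\le\kappa$.

Choose a uniformly random leaf $\ell$, independently of everything else. At each level it selects a uniformly random one of that level's splits. The probability that it selects some exposed split is thus at most $2K\kappa=1/10$.

\paragraph{The contradiction.}
Suppose the estimator makes at most $q/10$ expected queries on every $f^0$. By Markov's inequality, the run is stopped with probability at most $1/10$. So with probability at least $4/5$, the run finishes and no split selected by $\ell$ is exposed. In that event $\hat E^\pm(u^\ell(S))=0$ for every query $S$, and the runs on $f^0$, $f^{\ell,+}$, and $f^{\ell,-}$ are identical.

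With probability at least $1/3$, the reports at time $t_\ell$ on $f^{\ell,+}$ and on $f^{\ell,-}$ are both correct. Since $4/5+1/3>1$, some single number is a correct report for both functions. This contradicts~\eqref{eq:separated}.
\end{proof}

\subsection{Two levels: the optimal ratio requires recomputation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $K=2$, $\alpha=1/2$, and
\begin{gather*}
 P_1=8z_1(1-z_1),\qquad P_2=4z_2(1-z_2)+(2z_2-z_2^2)(1-y_1),\\
 E^\pm=\pm\bigl(2d_1^2+d_2^2+\tfrac14d_2^2(1-y_1)\bigr).
\end{gather*}
Properties (T1) and (T2) are immediate. Write $\psi^+(x,y)=x+y-2xy$ and $\psi^-(x,y)=x(1-x)+y(1-y)$. Expanding gives
\begin{align*}
 P+E^+&=4\psi^+(u_1)+2\psi^+(u_2)+(x_2+y_2-x_2y_2)(1-y_1),\\
 P+E^-&=4\psi^-(u_1)+2\psi^-(u_2)+\bigl(x_2+y_2-\tfrac12(x_2^2+y_2^2)\bigr)(1-y_1).
\end{align*}
In each line, the last term is a nondecreasing admissible function of $u_2$ multiplied by $1-y_1$. Both functions are therefore admissible. The first equals $7$ at $u_1=u_2=(1,0)$.

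To bound the second, we may assume $d_2=0$, since $P$ depends on $u_2$ only through $z_2$. Write $z_2=1/2+t$. Then
\[
 2z_2-z_2^2\le3/4+t,\qquad 4z_2(1-z_2)=1-4t^2,\qquad 4x_1(1-x_1)\le1.
\]
Consequently
\begin{align*}
 P+E^-&\le2-4t^2+(1-y_1)(4y_1+3/4+t)\\
 &\le2-4t^2+\frac{(19/4+t)^2}{16}
 =\frac{873}{256}+\frac{19}{32}t-\frac{63}{16}t^2<3.433.
\end{align*}
The gap is less than $3.433/7<0.491$.

Apply Proposition~\ref{prop:tree} with $n_1=2\lfloor N/4\rfloor$. For (i), let $\Delta=\tau-1$, and let $n_2$ be an even number of order $\log N$ large enough for the proposition. Cutting the sequence at the times $t_\ell$ gives $\tau$ phases, and the bound is $\Omega(\tau N/\log N)$.

For (ii), take $n_2=2\lceil L/2\rceil$ and $\Delta=\lceil N/L\rceil$. Every lifetime is at least $L$. There are $O(N)$ updates, and they cost $\Omega(N^2/(L\log N))$ queries. In both cases at most $n_1+n_2\le N$ elements are active.
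\end{proof}

\subsection{Many levels: the barrier at 4/9}

Take $\alpha=3/5$. For an earlier pair $u=(x,y)$ and a later pair $u'=(x',y')$, define
\begin{align*}
 \Psi^0(u,u')&=(x'+\tfrac23y')(1-\tfrac25x-\tfrac35y),\\
 \Psi^+(u,u')&=x'(1-y)+\tfrac23y'(1-x),\\
 \Psi^-(u,u')&=x'(1-\tfrac23x-\tfrac13y)+\tfrac23y'(1-y).
\end{align*}
All three are admissible. The first depends on $u'$ only through $z'=\frac35x'+\frac25y'$, and it vanishes at $z'=0$. With $d=x-y$ and $d'=x'-y'$, expansion gives
\begin{equation}\label{eq:psi}
 \Psi^+=\Psi^0+\tfrac25dd',\qquad \Psi^-=\Psi^0-\tfrac4{15}dd'.
\end{equation}

When the two arguments agree, the alternatives are far apart. At $u=u'=(1,0)$ we have $\Psi^+=1$. On the other hand,
\[
 \Psi^-(u,u)=x+\tfrac23y-\tfrac23x^2-\tfrac13xy-\tfrac23y^2
\]
is concave and stationary at $(2/3,1/3)$, so its maximum is $4/9$. We now weight pairs of levels so that unequal arguments give almost no advantage.

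Let $K=2^h$. Choose a depth uniformly from $\{0,\dots,h-1\}$, and then a uniformly random dyadic interval $I\subseteq\{1,\dots,K\}$ of that depth. Choose $i$ uniformly from the first half of $I$, and independently choose $j$ uniformly from the second half. Let $c_{ij}$ be the probability of the pair $(i,j)$.

\begin{lemma}[Averaging across scales]\label{lem:scales}
For all $u_1,\dots,u_K\in[0,1]^2$,
\[
 \sum_{i<j}c_{ij}\Psi^-(u_i,u_j)\le\frac49+\frac2{\sqrt h}.
\]
\end{lemma}
\begin{proof}
Let $\bar u$ be the average of the $u_i$ over $I$, and write the averages over its two halves as $\bar u-e$ and $\bar u+e$. The function $\Psi^-$ is affine in each of its two arguments, and its partial derivatives have absolute value at most $1$. So the left side equals
\[
 \E\Psi^-(\bar u-e,\bar u+e)\le\E\Psi^-(\bar u,\bar u)+2\E\|e\|_1\le\frac49+2\E\|e\|_1.
\]
For a uniformly random index, the averages over the nested dyadic intervals containing it form a martingale whose increments are $\pm e$. In each coordinate, the $h$ expected squared increments sum to a variance of a $[0,1]$-valued variable, which is at most $1/4$. Each coordinate of $e$ thus has mean square at most $1/(4h)$. Hence $\E\|e\|_1\le1/\sqrt h$.
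\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Choose $h>4/\eps^2$, and put
\[
 P_j=\sum_{i<j}c_{ij}\Psi^0(u_i,u_j),\qquad
 E^+=\tfrac25\sum_{i<j}c_{ij}d_id_j,\qquad
 E^-=-\tfrac4{15}\sum_{i<j}c_{ij}d_id_j.
\]
By~\eqref{eq:psi}, $P+E^\pm=\sum_{i<j}c_{ij}\Psi^\pm(u_i,u_j)$, so this is a template. By Lemma~\ref{lem:scales}, its gap is less than $4/9+\eps$.

Take $\Delta=\lfloor(N/(5K))^{1/K}\rfloor$ and $n_j=5\Delta^{K+1-j}$. Then $\nu=5K\Delta^K\le N$, and $n_K\ge C\ln\nu$ for large $N$. Proposition~\ref{prop:tree} forces $\Omega(\Delta^{K+1}/\log N)$ queries over $2\nu$ updates. This is $\Omega_\eps(N^{1/K}/\log N)$ per update, so $\gamma=1/(2K)$ works.
\end{proof}

\section{Value estimation without a data structure}\label{sec:static}

We now fix one universe $U$ of at most $N$ elements and put $M=\OPT(U)$. We estimate the positive mass of a random chain from a few of its increments. We then show that no sublinear-query algorithm has a better ratio.

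\subsection{The middle of a random chain}

Give the elements independent uniform priorities $\pi_i\in[0,1)$. Let $R(p)=\{i:\pi_i<p\}$ and $w_i=f(i\mid R(\pi_i))$. We rely on the following result.

\begin{theorem}[{Hajiaghayi~\cite[Theorem 2.4]{Haj26}}]\label{thm:chain}
For every nonnegative submodular $f$, the quantity $Q=f(\varnothing)+\sum_i(w_i)_+$ satisfies $\E Q\ge(\sqrt2-1)M$.
\end{theorem}

Fix $0<\delta<1/10$. Let $J=[\delta,1-\delta)$, and let $D=\{i:\pi_i\in J\}$ be the set of \emph{middle} elements. For $i\in D$, define
\[
 a_i=f(i\mid R(\delta))_++f(i\mid R(1-\delta)\setminus\{i\})_-.
\]
Submodularity gives $|w_i|\le a_i$. Put
\[
 A=\sum_{i\in D}a_i,\qquad Q'=f(R(\delta))+\sum_{i\in D}(w_i)_+.
\]
Let $\mathcal F$ denote the pair of sets $(R(\delta),R(1-\delta))$. It determines $D$ and all the $a_i$. Conditional on $\mathcal F$, the priorities of the middle elements are independent and uniform in $J$.

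\begin{lemma}\label{lem:middle}
We have $0\le Q'\le M$, $\ \E Q'\ge(\sqrt2-1-2\delta)M$, and $\E A\le2M/\delta$.
\end{lemma}
\begin{proof}
Let $G_\pm(p)=\sum_i\E f(i\mid(U\setminus\{i\})(p))_\pm$. The integral of $G_\pm$ over an interval is the expected sum of $(w_i)_\pm$ over the elements with priority in that interval. By~\ref{F:chain}, both integrals over $[0,1]$ are at most $M$. By submodularity, $G_+$ is nonincreasing and $G_-$ is nondecreasing.

Telescoping gives
\[
 Q-Q'=\sum_{\pi_i<\delta}(w_i)_-+\sum_{\pi_i\ge1-\delta}(w_i)_+\ge0.
\]
Thus $Q'\le Q\le M$. By the monotonicity of $G_\pm$, each of the two sums has expectation at most $\delta M$, and Theorem~\ref{thm:chain} gives the second claim. Finally, $\delta G_+(\delta)\le M$ and $\delta G_-(1-\delta)\le M$. Hence $\E A\le G_+(\delta)+G_-(1-\delta)\le2M/\delta$.
\end{proof}

\subsection{Sampling one window per scale}

By~\ref{F:sample}, the largest value $m$ among $O(\log(1/\beta))$ half-samples satisfies $M/8\le m\le M$ with probability at least $1-\beta/2$. If $m=0$, report $0$. Otherwise, condition on this event and measure all values in units of $m$, so that $1\le M\le8$. The queries below do not depend on $m$.

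Let $\Lambda$ be the set of numbers $2^j$, $j\in\mathbb Z$, in $(\delta/(2N),8]$. For $\lambda\in\Lambda$, let $\varphi_\lambda$ be the tent function that vanishes outside $(\lambda/2,2\lambda)$, equals $\lambda$ at $\lambda$, and is linear on $[\lambda/2,\lambda]$ and $[\lambda,2\lambda]$. It is $2$-Lipschitz and takes values in $[0,\lambda]$. Linear interpolation gives
\begin{equation}\label{eq:tents}
 w_+-\delta/N\le\sum_{\lambda\in\Lambda}\varphi_\lambda(w)\le w_+\qquad(w\le8).
\end{equation}

Let $\eta\le1/8$ be a power of two, and put $r_\lambda=\eta\lambda$. For each $\lambda$ independently, divide $J$ into $1/r_\lambda$ equal windows and choose one, $[p,p')$, uniformly at random. Let $D_\lambda$ be the set of elements with priority in this window. Two queries give
\[
 X_\lambda=f(R(p'))-f(R(p))=\sum_{i\in D_\lambda}w_i.
\]
We compare the observable statistic $Y$ with an ideal statistic $Y^*$:
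\[
 Y=\sum_{\lambda\in\Lambda}\frac{\varphi_\lambda(X_\lambda)}{r_\lambda},\qquad
 Y^*=\sum_{\lambda\in\Lambda}\frac1{r_\lambda}\sum_{i\in D_\lambda}\varphi_\lambda(w_i).
\]
The next bound does not grow with the number of scales.

\begin{lemma}[Windows isolate marginals]\label{lem:isolate}
Let $0<\theta\le1/2$, and let $B$ satisfy $\eta B\le1/4$. For every outcome of $\mathcal F$ with $A\le B$,
\[
 \E\bigl[\,|Y-Y^*|\;\big|\;\mathcal F\bigr]\le32\theta B+4\eta B^2/\theta^2.
\]
\end{lemma}
\begin{proof}
Condition on $\mathcal F$, fix $\lambda$, and write $r=r_\lambda$. Each middle element belongs to $D_\lambda$ independently with probability $r$. Call it \emph{heavy} if $a_i>\theta\lambda$, and \emph{light} otherwise. A light element has $\varphi_\lambda(w_i)=0$. The number $n_\lambda$ of heavy elements is at most $B/(\theta\lambda)$.

Let $H$ count the heavy elements in $D_\lambda$, and let $Z$ be the sum of $a_i$ over the light elements in $D_\lambda$. These two variables are independent. Consider the error
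\[
 e_\lambda=\Bigl|\varphi_\lambda(X_\lambda)-\sum_{i\in D_\lambda}\varphi_\lambda(w_i)\Bigr|.
\]
If $H=0$, it is at most $\lambda$, and it vanishes unless $Z>\lambda/2$. If $H=1$, it is at most $2Z$ by the Lipschitz bound. If $H\ge2$, it is at most $H\lambda$. In all cases,
\[
 e_\lambda\le\lambda\mathbf 1\{Z>\lambda/2\}+2HZ+\lambda H(H-1).
\]

We have $\E Z\le rB\le\lambda/4$ and $\operatorname{Var}Z\le r\sum_{i\text{ light}}a_i^2$. Chebyshev's inequality bounds the expectation of the first term by $16r\sum_{i\text{ light}}a_i^2/\lambda$. The other two terms have total expectation at most
\[
 2r^2n_\lambda B+\lambda r^2n_\lambda^2\le2r^2n_\lambda B/\theta.
\]
Therefore
\[
 \frac{\E e_\lambda}{r_\lambda}\le16\sum_{i:\,a_i\le\theta\lambda}\frac{a_i^2}\lambda+\frac{2\eta B}\theta\sum_{i:\,a_i>\theta\lambda}\lambda.
\]
Now sum over $\lambda$. For each $i$, both series are geometric. The first contributes $\sum_{\lambda\ge a_i/\theta}a_i^2/\lambda\le2\theta a_i$, and the second contributes $\sum_{\lambda<a_i/\theta}\lambda\le2a_i/\theta$. Using $\sum_ia_i\le B$ proves the lemma.
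\end{proof}

\subsection{Reporting and choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:static}(i)]
Set $\delta=\eps/28$, $B=16/\delta^2$, and $\theta=\delta/(32B)$. Let $\eta$ be the largest power of two not exceeding $\delta\theta^2/(4B^2)$. Then Lemma~\ref{lem:isolate} applies, and its bound is at most $2\delta$.

One \emph{replica} draws the priorities $\pi$ and averages $k=\lceil9/(\eta\delta^2)\rceil$ copies of $Y$, each with fresh windows. Writing $\bar Y$ for the average, it returns
\[
 \widehat Q=\min\{8,f(R(\delta))+\bar Y\}.
\]
Let $\mu=\E[Y\mid\pi]$ and $\mu^*=\E[Y^*\mid\pi]=\sum_{i\in D}\sum_\lambda\varphi_\lambda(w_i)$. By~\eqref{eq:tents}, $\mu^*\le8$ and $|f(R(\delta))+\mu^*-Q'|\le\delta$.

Condition on an outcome of $\mathcal F$ with $A\le B$. Lemma~\ref{lem:isolate} gives $\E|\mu-\mu^*|\le2\delta$, so $\E\mu\le9$. Given $\pi$, the terms of $Y$ are independent and lie in $[0,1/\eta]$. Hence $\operatorname{Var}(Y\mid\pi)\le\mu/\eta$, and $\E|\bar Y-\mu|\le\sqrt{9/(\eta k)}\le\delta$. Since $Q'\le8$, clipping at $8$ does not increase the error. The conditional expectation of $|\widehat Q-Q'|$ is thus at most $4\delta$.

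By Lemma~\ref{lem:middle} and Markov's inequality, $A>B$ has probability at most $\delta$. In that event $|\widehat Q-Q'|\le8$. Altogether $|\E\widehat Q-\E Q'|\le12\delta$.

Average $O(\delta^{-2}\log(1/\beta))$ independent replicas. By Hoeffding's inequality, the average is within $13\delta$ of $\E Q'$ with probability at least $1-\beta/2$. Subtract $13\delta$ and report the result, multiplied by $m$ to restore the units. In normalized units, Lemma~\ref{lem:middle} and $M\ge1$ show that it is at most $M$ and at least
\[
 (\sqrt2-1-2\delta)M-26\delta\ge(\sqrt2-1-\eps)M.
\]
Each replica makes $1+2k|\Lambda|=\eps^{-O(1)}\log N$ queries, all chosen independently of the answers.
\end{proof}

\subsection{Optimality of the ratio}

The directed cut $x(1-y)+by(1-x)$ with $b=\sqrt2-1$ is the example on which Theorem~\ref{thm:chain} is tight~\cite{Haj26}. We construct a nonnegative submodular function that imitates it on balanced sets and whose true maximum is close to $b$.

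\begin{proof}[Proof of Theorem~\ref{thm:static}(ii)]
Put $b=\sqrt2-1$, $s=1+b=\sqrt2$, and $\delta=\eps/2$. Define
\begin{align*}
 P(x,y)&=x+by-\tfrac s2(x^2+y^2),\\
 P^+(x,y)&=P(x,y)+s\delta+\tfrac s2(|x-y|-\delta)_+^2,\\
 P^-(x,y)&=P(x,y)+s\delta+\tfrac s2(y-x-\delta)_+^2.
\end{align*}
Both $P^\pm$ are continuously differentiable and piecewise quadratic. On each piece, the Hessian is
\[
 \begin{pmatrix}-s&0\\0&-s\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}0&-s\\-s&0\end{pmatrix},
\]
so their gradients are nonincreasing.

Let $\Gamma=P+\frac s2(x-y)^2=x(1-y)+by(1-x)\ge0$. For $0\le d\le1$ we have $d^2-2\delta\le(d-\delta)_+^2\le d^2$. Hence $\Gamma\le P^+\le\Gamma+s\delta$ everywhere. In particular, $P^+$ is admissible and $P^+(1,0)\ge1$.

On the triangle $y\ge x$, we have $P^-=P^+$. There $\Gamma$ is affine in $x$, equals $by$ at $x=0$, and equals $sy(1-y)\le s/4<b$ at $x=y$. So $0\le P^-\le b+s\delta$ on this triangle.

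On the triangle $x\ge y$, we have $P^-=P+s\delta$. The function $P$ is concave and takes the values $0$, $1-s/2$, and $0$ at the three corners, so it is nonnegative there. Its global maximum is $(1+b^2)/(2s)=b$. Thus $P^-$ is admissible, and its maximum is at most $b+s\delta<b+\eps$.

We may assume that $N$ is even. Split the ground set uniformly at random into halves $X,Y$, and evaluate $P^\pm$ at the fractions $x,y$ of these halves contained in the queried set. The two resulting functions agree with $P+s\delta$ whenever $|x-y|\le\delta$. No number is a correct answer for both.

Fix the coins of an algorithm that makes at most $q$ queries, and simulate it for at most $q$ queries on $P+s\delta$. Each answer has at most $(N+1)^2$ possible values, so there are at most $(N+1)^{2q}$ possible lists of queries. By Hoeffding's inequality, a fixed set has $|x-y|>\delta$ with probability at most $2e^{-\delta^2N/8}$. The simulation therefore queries such a set with probability at most
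\[
 (N+1)^{2q}\cdot2q\,e^{-\delta^2N/8}.
\]
This tends to zero if $q\le c\delta^2N/\log N$ for a small absolute constant $c$. The algorithm then returns the same number on both functions with probability $1-o(1)$. It cannot be correct on each with probability $2/3$.
\end{proof}

\begin{thebibliography}{LMNTZ20}
\small
\bibitem[ABGLS07]{ABGLS07} N. Alon, B. Bollob\'as, A. Gy\'arf\'as, J. Lehel, and A. Scott. Maximum directed cuts in acyclic digraphs. \emph{Journal of Graph Theory}, 55, 2007.
\bibitem[BGH+26a]{BBG+26} K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. When streaming fails: Dynamic algorithms for unconstrained submodular maximization. \emph{NeurIPS}, 2026. Results quoted as reported in~\cite{Haj26}.
\bibitem[BGH+26b]{BGH+26} K. Banihashem, S. Goudarzi, M. Hajiaghayi, P. Jabbarzade, and M. Monemizadeh. From linear to polylogarithmic: Dynamic submodular maximization over matroids. arXiv:2610.35131, 2026.
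\bibitem[BFNS15]{BFNS15} N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. A tight linear time $(1/2)$-approximation for unconstrained submodular maximization. \emph{SIAM Journal on Computing}, 44(5), 2015.
\bibitem[CFK19]{CFK19} L. Chen, M. Feldman, and A. Karbasi. Unconstrained submodular maximization with constant adaptive complexity. \emph{STOC}, 2019.
\bibitem[CGV20]{CGV20} C.-N. Chou, A. Golovnev, and S. Velusamy. Optimal streaming approximations for all Boolean Max-2CSPs and Max-$k$SAT. \emph{FOCS}, 2020.
\bibitem[CP22]{CP22} X. Chen and B. Peng. On the complexity of dynamic submodular maximization. \emph{STOC}, 2022.
\bibitem[Edm70]{Edm70} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem[ELVZ17]{ELVZ17} A. Epasto, S. Lattanzi, S. Vassilvitskii, and M. Zadimoghaddam. Submodular optimization over sliding windows. \emph{WWW}, 2017.
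\bibitem[FMV11]{FMV11} U. Feige, V. Mirrokni, and J. Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM Journal on Computing}, 40(4), 2011.
\bibitem[GMR08]{GMR08} V. Guruswami, R. Manokaran, and P. Raghavendra. Beating the random ordering is hard: Inapproximability of maximum acyclic subgraph. \emph{FOCS}, 2008.
\bibitem[GP13]{GP13} M. Gupta and R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. \emph{FOCS}, 2013.
\bibitem[Haj26]{Haj26} M. T. Hajiaghayi. Fully dynamic unconstrained submodular maximization. arXiv:2610.38865, 2026.
\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.
\bibitem[IW05]{IW05} P. Indyk and D. Woodruff. Optimal approximations of the frequency moments of data streams. \emph{STOC}, 2005.
\bibitem[LFKK22]{LFKK22} W. Li, M. Feldman, E. Kazemi, and A. Karbasi. Submodular maximization in clean linear time. \emph{NeurIPS}, 2022.
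\bibitem[LMNTZ20]{LMNTZ20} S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, J. Tarnawski, and M. Zadimoghaddam. Fully dynamic algorithm for constrained submodular optimization. \emph{NeurIPS}, 2020.
\bibitem[Mon20]{Mon20} M. Monemizadeh. Dynamic submodular maximization. \emph{NeurIPS}, 2020.
\bibitem[PR23]{PR23} B. Peng and A. Rubinstein. Fully-dynamic-to-incremental reductions with known deletion order (e.g.\ sliding window). \emph{SOSA}, 2023.
\bibitem[Von13]{Von13} J. Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM Journal on Computing}, 42(1), 2013.
\end{thebibliography}
\end{document}
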